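\documentclass[11pt,oneside]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[scale=0.8]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title{\Large\bf A short computation of the edge correlations\\
of the 8-vertex model with $a+c=b+d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a one-page proof of Casse's formula for the edge correlation function of the
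8-vertex model with $a+c=b+d$ and free boundary conditions. The correlations satisfy a
two-term linear recurrence. Their generating series along successive diagonals of the
lattice form a geometric progression, and the formula is the product of two binomial
expansions.

The same computation gives an asymptotic equivalent of the correlation function and a
sharper bound on its dependence on the boundary condition.
\end{abstract}

\section{Introduction}

\subsection*{The vertex model}
We work on the square lattice, turned by an angle $\pi/4$ and restricted to a half-plane.
Its edges are indexed by the pairs $(i,t)\in\ZZ\times\NN$, where $\NN=\{0,1,\dots\}$, and
those with a given $t$ form \emph{line} $t$. For each $(i,t)$ with $i+t$ even there is a
vertex, whose \emph{upper} edges are $(i,t),(i+1,t)$ and whose \emph{lower} edges are
$(i,t+1),(i+1,t+1)$. An orientation is recorded by setting $e(i,t)=1$ if the edge $(i,t)$
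points up and $e(i,t)=0$ if it points down.

The 8-vertex model of Sutherland~\cite{Sutherland70} and Fan and Wu~\cite{FW70} allows the
orientations in which every vertex has an even number of incoming edges; see
\cite[Chapter~10]{Baxter82} for background. Equivalently, at each vertex the two values of
$e$ on the upper edges are either both copied to the lower edges or both reversed. The
vertex then receives the following weight.
\begin{center}
\begin{tabular}{l|cc}
 & copied & reversed\\ \hline
upper values equal & $b$ & $d$\\
upper values different & $c$ & $a$
\end{tabular}
\end{center}
On a finite graph with free boundary conditions, the probability of an allowed orientation
is proportional to the product of these weights. Throughout, $a,b,c,d\geq0$ and
$a+c=b+d>0$, and we put
\begin{equation}\label{eq:param}
p=\frac{a}{a+c},\quad r=\frac{b}{b+d},\quad
\Delta=1-p-r,\quad D=r-p,\quad P=(2p-1)(2r-1).
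\end{equation}
Since $\Delta+D=1-2p$ and $\Delta-D=1-2r$, we have $P=\Delta^2-D^2$.

\subsection*{The law $\mathcal L(\mu;p,r)$}
The two rows of the table have the same sum, so the model can be sampled one line at a
time. This description is due to Kandel, Domany and Nienhuis~\cite{KDN90} for $d=0$ and
to Casse~\cite{Casse18} in general.

\begin{definition}\label{def:law}
Let $\mu$ be a probability measure on $\{0,1\}^\ZZ$. Under $\mathcal L(\mu;p,r)$, line $0$
has law $\mu$. Given lines $0,\dots,t$, the vertices between lines $t$ and $t+1$ act
independently. A vertex reverses its upper values with probability $1-r$ if they are equal
and with probability $p$ if they are different; otherwise it copies them. When the
$e(i,0)$ are independent and uniform on $\{0,1\}$, this law is written
$\overline P^8_\infty$.
\end{definition}

The law $\overline P^8_\infty$ is the model with free boundary conditions. Indeed, consider
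the triangle formed by the vertices with $t\leq i\leq 2N-2-t$. An allowed orientation of
its edges has probability $4^{-N}(a+c)^{-N(N+1)/2}$ times the product of its weights.

\subsection*{The edge correlation function}
The object of this paper is
\[
C_8(i,t)=\frac{\Cov\big(e(0,0),e(i,t)\big)}{\sqrt{\Var e(0,0)\,\Var e(i,t)}}
\qquad\text{under }\overline P^8_\infty .
\]
Every edge can be written in exactly one way as
\begin{equation}\label{eq:coord}
(i,t)=(m-n,\ m+n+\eps),\qquad m,n\in\ZZ,\quad \eps\in\{0,1\}.
\end{equation}
Here $\eps$ is the parity of $i+t$, $m=(t+i-\eps)/2$ and $n=(t-i-\eps)/2$. The integers $m$
and $n$ are both nonnegative exactly when $|i|\leq t$. We use the usual conventions: empty
sums vanish, $0^0=1$, $\binom{-1}{0}=1$, and a term containing a binomial coefficient with
negative lower index is zero.

Correlations of the 6-vertex case $d=0$ were studied in~\cite{KDN90}. The general formula
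is the main theorem of~\cite{Casse18}.

\begin{theorem}[{Casse~\cite[Theorem~1.10]{Casse18}}]\label{thm:main}
Let $(i,t)\in\ZZ\times\NN$, and let $m,n$ be given by~\eqref{eq:coord}.
\begin{itemize}
\item If $i+t$ is odd,
\begin{equation}\label{eq:odd}
C_8(i,t)=(-1)^{t+1}D\sum_{k=0}^{(t-1-|i|)/2}(-1)^k\binom{t-1-k}{k,\,m-k,\,n-k}
\Delta^{t-1-2k}P^k .
\end{equation}
\item If $t$ is even and $i=0$,
\begin{equation}\label{eq:zero}
C_8(0,t)=\sum_{k=0}^{t/2}(-1)^k\binom{t-1-k}{t/2-k}\binom{t/2}{k}\Delta^{t-2k}P^k .
\end{equation}
\item If $i+t$ is even and $i<0$,
\begin{equation}\label{eq:neg}
C_8(i,t)=\sum_{k=0}^{m-1}(-1)^{t+k}\binom{t-1-k}{n-k}\binom mk\Delta^{t-2k}P^k
+(-1)^n\binom{n-1}{m-1}\Delta^{-i}P^m .
\end{equation}
\item If $i+t$ is even and $i>0$,
\begin{equation}\label{eq:pos}
C_8(i,t)=\sum_{k=0}^{n-1}(-1)^{t+k}\binom{t-1-k}{n-k}\binom mk\Delta^{t-2k}P^k
+(-1)^m\binom mn\Delta^{i}P^n .
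\end{equation}
\end{itemize}
\end{theorem}

The proof in~\cite{Casse18} is the only one we know of. It builds a coupling, different for
$p+r\leq1$ and for $p+r\geq1$, which leads to a random walk on $\ZZ\times\{0,1\}$. It then
enumerates four families of coloured paths by solving a $4\times4$ linear system. Finally
it expands the resulting rational function of two variables and regroups the terms with a
binomial identity.

Our proof needs none of these steps. We take one conditional expectation to get a linear
recurrence, and we solve it diagonal by diagonal instead of line by line. Passing from one
diagonal to the next multiplies the generating series by
\[
-\frac{\Delta+Pz}{1+\Delta z}.
\]
The four cases of Theorem~\ref{thm:main} are then a single sum, \eqref{eq:unified} below,
which is a coefficient of a product of two binomial series. Its index $k$ counts the
factors $Pz$ taken from the numerator.

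The tools have a history. Our recurrence~\eqref{eq:rec} is implicit in
\cite[Section~3.1]{Casse18}, where it comes from the coupling, and closing the equations for
spin averages by linearity goes back at least to Glauber~\cite{Glauber63}. Kos, Bertini and
Prosen~\cite{KBP21} express correlations of certain Markov circuits as sums over paths. Up
to the values of its coefficients, \eqref{eq:rec} is the lattice Dirac equation of Feynman
checkers, surveyed by Skopenkov and Ustinov~\cite{SU22}. For that model, amplitudes are known
to be coefficients of products of two binomials \cite[Proposition~4]{SU22}, and generating
series in diagonal coordinates are used in~\cite{Ozhegov22}. Powers of fractional linear
functions occur in contour integrals both for Feynman checkers
\cite[Proposition~1]{KDSU26} and for the stochastic 6-vertex model~\cite{BG19}. We use no
result from these works. Our contribution is to see that a series in one variable along the
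diagonals gives Casse's formula directly, in its stated form.

Two complements come at little extra cost. Set
\[
\lambda=\max(|1-2p|,|1-2r|)=|D|+|\Delta| .
\]
The first one turns the estimate $C_8(i,t)=O(\lambda^t/\sqrt t)$ of
\cite[Theorem~1.12]{Casse18} into an equivalent.

\begin{theorem}\label{thm:asympt}
If $\Delta=0$, then $C_8(i,t)=D^t\ind{i=0}$. If $D=0$, then
$C_8(i,t)=(-\Delta)^t\ind{i=t}$. Otherwise, for fixed $i$ and $t\to\infty$,
\[
C_8(i,t)\sim(-\sgn\Delta)^{t-\eps}(\sgn D)^{\eps}\,
\sqrt{\frac{|D|}{2\pi|\Delta|}}\;\frac{\lambda^t}{\sqrt t},
\]
where $\eps\in\{0,1\}$ is the parity of $i+t$.
\end{theorem}

The second one concerns an arbitrary boundary condition. The corresponding bound in
\cite[Proposition~1.13]{Casse18} is of order $\lambda^{t/2}$.

\begin{proposition}\label{prop:boundary}
Let $\mu$ be a probability measure on $\{0,1\}^\ZZ$ for which $\Var e(0,0)>0$. Under
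$\mathcal L(\mu;p,r)$, for every edge $(i,t)$,
\[
\left|\frac{\Cov\big(e(0,0),e(i,t)\big)}{\Var e(0,0)}-C_8(i,t)\right|\leq\lambda^t .
\]
\end{proposition}

\subsection*{Content}
Sections~\ref{sec:series} and~\ref{sec:extract} contain the whole proof of
Theorem~\ref{thm:main}, starting from Definition~\ref{def:law}.
Proposition~\ref{prop:boundary} is proved in Section~\ref{sec:boundary} and
Theorem~\ref{thm:asympt} in Section~\ref{sec:asympt}. Section~\ref{sec:concl} comments on
the argument.

\section{Computing the correlation function}\label{sec:exact}
Theorem~\ref{thm:main} will be read off from the following identity of formal power series.

\begin{proposition}\label{prop:series}
We have $C_8(i,t)=0$ if $|i|>t$. For $m\geq0$ and $\eps\in\{0,1\}$,
\begin{equation}\label{eq:series}
\sum_{n\geq0}C_8(m-n,\,m+n+\eps)\,z^n
=\left(-\frac{\Delta+Pz}{1+\Delta z}\right)^{m}\left(\frac{D}{1+\Delta z}\right)^{\eps}.
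\end{equation}
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:series}}\label{sec:series}
Put $\sigma(i,t)=2e(i,t)-1\in\{-1,1\}$. Let $i'=i+(-1)^{i+t}$, so that $(i,t)$ and $(i',t)$
are the two upper edges of one vertex.

\begin{lemma}\label{lem:linear}
Under any law $\mathcal L(\mu;p,r)$,
\[
\EE\big[\sigma(i,t+1)\mid\text{lines }0,\dots,t\big]=D\,\sigma(i,t)-\Delta\,\sigma(i',t).
\]
\end{lemma}

\begin{proof}
If $\sigma(i',t)=\sigma(i,t)$, both sides equal $(2r-1)\sigma(i,t)$. If
$\sigma(i',t)=-\sigma(i,t)$, both sides equal $(1-2p)\sigma(i,t)$.
\end{proof}

The law $\overline P^8_\infty$ is invariant under reversal of all the edges. Each
$\sigma(i,t)$ therefore has mean $0$ and variance $1$, and
$C_8(i,t)=\EE[\sigma(0,0)\sigma(i,t)]$. Multiplying the identity of Lemma~\ref{lem:linear}
by $\sigma(0,0)$ and taking expectations gives
\begin{equation}\label{eq:rec}
C_8(i,t+1)=D\,C_8(i,t)-\Delta\,C_8(i',t),\qquad C_8(i,0)=\ind{i=0}.
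\end{equation}
So $C_8(\cdot,1)$ vanishes outside $\{0,1\}$, and each later step widens the support by at
most one unit on each side. Hence
\begin{equation}\label{eq:cone}
C_8(i,t)=0\quad\text{if $t\geq1$ and $i\notin[1-t,\,t]$},
\end{equation}
which, with the values on line $0$, proves the first assertion.

Write $u_{m,n}=C_8(m-n,m+n)$ and $v_{m,n}=C_8(m-n,m+n+1)$, and let $m,n\geq0$. At the vertex
whose upper left edge is $(m-n,m+n)$, the function $C_8$ takes, from left to right, the
values $u_{m,n},v_{m,n-1}$ on the upper edges and $v_{m,n},u_{m+1,n}$ on the lower edges.
Thus~\eqref{eq:rec} reads
\[
v_{m,n}=D\,u_{m,n}-\Delta\,v_{m,n-1},\qquad u_{m+1,n}=D\,v_{m,n-1}-\Delta\,u_{m,n}.
\]
By~\eqref{eq:cone} and the values on line $0$, we have $v_{m,-1}=C_8(m+1,m)=0$ and
$u_{0,n}=C_8(-n,n)=\ind{n=0}$. The series $U_m=\sum_{n\geq0}u_{m,n}z^n$ and
$V_m=\sum_{n\geq0}v_{m,n}z^n$ therefore satisfy
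\[
V_m=D\,U_m-\Delta z\,V_m,\qquad U_{m+1}=Dz\,V_m-\Delta\,U_m,\qquad U_0=1 .
\]
Solve the first equation for $V_m$ and substitute in the second. As $P=\Delta^2-D^2$,
\begin{equation}\label{eq:step}
V_m=\frac{D}{1+\Delta z}\,U_m,\qquad
U_{m+1}=\left(\frac{D^2z}{1+\Delta z}-\Delta\right)U_m=-\frac{\Delta+Pz}{1+\Delta z}\,U_m .
\end{equation}
Together with $U_0=1$, this is~\eqref{eq:series}.\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:extract}
If $|i|>t$, then $\min(m,n)<0$ and both sides of the relevant formula are zero. Let
$m,n\geq0$. In~\eqref{eq:series}, expand
\[
(\Delta+Pz)^m=\sum_{k=0}^m\binom mk\Delta^{m-k}P^kz^k,\qquad
(1+\Delta z)^{-m-\eps}=\sum_{j\geq0}\binom{m+\eps+j-1}{j}(-\Delta)^jz^j .
\]
The terms with $j=n-k$ make up the coefficient of $z^n$. Since $m+n+\eps=t$, we obtain
\begin{equation}\label{eq:unified}
\boxed{\;C_8(i,t)=D^\eps\sum_{k=0}^{\min(m,n)}(-1)^{m+n+k}\binom{t-1-k}{n-k}\binom mk
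\Delta^{m+n-2k}P^k.\;}
\end{equation}
This is the theorem. For $\eps=1$ we have $m+n=t-1$ and $\min(m,n)=(t-1-|i|)/2$, and the
product of the two binomial coefficients is $\frac{(t-1-k)!}{k!\,(m-k)!\,(n-k)!}$, which
gives~\eqref{eq:odd}. For $\eps=0$ we have $m+n=t$. Formula~\eqref{eq:zero} is the case
$m=n$, while \eqref{eq:neg} and~\eqref{eq:pos} are~\eqref{eq:unified} with its last term,
$k=m$ or $k=n$ respectively, written separately.\qed

\subsection{Other boundary conditions: proof of Proposition~\ref{prop:boundary}}
\label{sec:boundary}
Let $R(i,t)=\Cov(e(0,0),e(i,t))/\Var e(0,0)$ under $\mathcal L(\mu;p,r)$. This ratio does not
change if $e$ is replaced by $\sigma$. By Lemma~\ref{lem:linear}, $R$ obeys the recurrence
in~\eqref{eq:rec}, and hence so does $R-C_8$. On line $0$ we have $R(0,0)=1$ and
\[
R(i,0)=\PP\big(e(i,0)=1\mid e(0,0)=1\big)-\PP\big(e(i,0)=1\mid e(0,0)=0\big)\in[-1,1],
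\]
so $|R-C_8|\leq1$ there. Each step of the recurrence multiplies the supremum norm by at most
$|D|+|\Delta|=\lambda$.\qed

\section{Asymptotics: proof of Theorem~\ref{thm:asympt}}\label{sec:asympt}
The right-hand side of~\eqref{eq:series} equals $D^{2m+\eps}z^m$ if $\Delta=0$, and
$(-\Delta)^m\ind{\eps=0}$ if $D=0$. This settles the first two cases.

Assume now that $D\Delta\neq0$. Put $\theta=|\Delta|/\lambda\in(0,1)$ and $s=-\sgn\Delta$,
so that $1-\theta=|D|/\lambda$. The substitution $z=sw/\lambda$ turns the two multipliers
in~\eqref{eq:step} into
\[
\frac{D}{1+\Delta z}=(\sgn D)\,\lambda\,h(w),\qquad
\frac{D^2z}{1+\Delta z}-\Delta=s\,\lambda\,g(w),
\]
where
\[
h(w)=\frac{1-\theta}{1-\theta w},\qquad g(w)=\theta+(1-\theta)\,w\,h(w).
\]
Both $g$ and $h$ are probability generating functions. The law given by $g$ charges every
point of $\NN$. Since $g'=h^2$, it has mean $1$ and variance
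$\nu=g''(1)=2\theta/(1-\theta)=2|\Delta|/|D|$.

Let $S_m$ be a sum of $m$ independent variables with this law, and let $G$ be independent of
$S_m$ with generating function $h$. For $m,n\geq0$, identity~\eqref{eq:series} becomes
\begin{equation}\label{eq:walk}
C_8(i,t)=s^{t-\eps}(\sgn D)^\eps\,\lambda^t\;\PP(S_m+\eps G=n).
\end{equation}

We use Gnedenko's local limit theorem \cite[Chapter~VII]{Petrov75}. It states that if $S_m$
is a sum of $m$ i.i.d.\ integer-valued variables with mean $1$ and variance
$\nu\in(0,\infty)$, whose support lies in no arithmetic progression of step larger than $1$,
then
\[
\sup_{k\in\ZZ}\left|\sqrt{2\pi\nu m}\;\PP(S_m=k)-\exp\Big(-\frac{(k-m)^2}{2\nu m}\Big)\right|
\longrightarrow0\qquad(m\to\infty).
\]
Fix $i$. The quantities $\sqrt{2\pi\nu m}\,\PP(S_m=m-i-j)$ are then bounded uniformly in $m$
and $j$, and tend to $1$ for each $j$. As $n=m-i$, dominated convergence gives
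\[
\sqrt{2\pi\nu m}\;\PP(S_m+\eps G=n)
=\sum_{j\geq0}\PP(\eps G=j)\,\sqrt{2\pi\nu m}\;\PP(S_m=m-i-j)\longrightarrow1
\]
for both values of $\eps$. Finally $m\sim t/2$, so $2\pi\nu m\sim2\pi|\Delta|t/|D|$, and the
theorem follows from~\eqref{eq:walk}.\qed

\section{Conclusion}\label{sec:concl}
Two features of the model account for Theorem~\ref{thm:main}. First, the condition
$a+c=b+d$ makes the lines a Markov chain, and in this chain the mean of a lower spin is a
linear function of the two upper spins, because every odd function on $\{-1,1\}^2$ is
linear. Second, the resulting recurrence has an explicit boundary value on the first
diagonal and is of order one from diagonal to diagonal. The proof of the formula never
divides by $D$, $\Delta$ or $P$ and never uses their signs, so it covers all
$(p,r)\in[0,1]^2$ at once.

\end{document}
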